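\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BT}{\mathfrak B}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\hy}{\text{-}}
\DeclareMathOperator{\ord}{ord}

\title{Reduction types of genus $2$ curves from Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G20, Secondary: 14D10, 14G20, 14H45}

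\begin{document}

\begin{abstract}
Aylward, Cowland Kellock, Dokchitser and Lupoian tabulated the local invariants of genus $2$ curves by reduction type. We give a direct proof of their theorem that uses no earlier classification. Maximising a concave function on the Bruhat--Tits tree puts a sextic into one of three normal forms. The special fibre, the cluster pictures, the minimal discriminant and the N\'eron differentials are all read from this form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main theorem of \cite{ACDL}, which is a genus $2$ version of Tate's table for elliptic curves. The tables of \cite{ACDL} contain 106 families. We derive them from the Newton polygon of a sextic, and present them in \S\ref{s:tables} as 33 rows and three uniform series.

Let $K$ be a complete discretely valued field, with ring of integers $R$, uniformiser $\pi$ and valuation $v$. Its residue field $k$ is algebraically closed, of characteristic $p\ge0$. Let $C/K$ be a smooth projective geometrically connected curve of genus $2$. Further notation is fixed in \S\ref{ss:notation}.

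\begin{theorem}[{\cite[Thm.~1.1]{ACDL}}]\label{thm:main}
The reduction type of the minimal regular model of $C$ is one of those in \S\ref{s:tables}. It determines the following, with the values given there:
\begin{enumerate}
\item the reduction type of the minimal regular normal crossings model;
\item the N\'eron component group $\Phi$ of the Jacobian;
\item the tame conductor exponent;
\item whether $C$ is tame, in terms of $p$;
\item the integer $\kappa=-v(\omega_{\min}/\omega^0)$, if $p\ne2$.
\end{enumerate}
If $p\ne2$ and $C$ is tame, it also determines
\begin{enumerate}
\item[(6)] the potential stable type;
\item[(7)] the valuation of the minimal discriminant $\Delta_{\min}$;
\item[(8)] the complete list of cluster pictures. Every picture on the list comes from a Weierstrass equation of $C$, and no picture belongs to two reduction types.
\end{enumerate}
The labels $\II^*_{t-m}$ and $2\I_m\hy t$ \textup{(}$t\ge1$, $m\ge0$\textup{)} have the same fibre. For this fibre the potential stable type is part of the input in \textup{(5)--(8)}.
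\end{theorem}

The proof in \cite{ACDL} matches several existing classifications with one another. It uses the fibres, equations and monodromy matrices of Namikawa and Ueno \cite{NU}, the normal crossings fibres of T.~Dokchitser \cite{Dok2}, the cluster pictures of Bisatt \cite{Bis}, Nowell's tables \cite{Now} and Ueno's discriminants \cite{Ueno}. It also uses the theorem of Faraggi and Nowell \cite{FN} and Liu's conductor--discriminant formula \cite{Liu1}. None of these is used here. Apart from the basic theory of arithmetic surfaces, we quote only the four general facts in \S\ref{ss:notation}. The steps are as follows.
\begin{itemize}
\item For $p\neq 2$, tame or not, the sextic has a normal form (Proposition \ref{prop:normal}), and one parity rule turns it into a fibre (Lemma \ref{lem:arms}). Winters' theorem then shows that $p=2$ brings no new fibres.
\item The cluster pictures of $C$ are the ways of hanging one tree from a point (Theorem \ref{thm:pictures}). This replaces the calculus of moves in \cite{ACDL}.
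\item A chain of any length contributes two generators to Raynaud's presentation of $\Phi$, so monodromy is not needed.
\item The invariants $\kappa$ and $v(\Delta_{\min})$ are given by closed formulae, \eqref{eq:kappa} and \eqref{eq:disc}.
\end{itemize}
Filling in the tables is then a matter of substitution.

\subsection{Reduction types}
The classification of genus $2$ fibres goes back to Ogg \cite{Ogg} and Namikawa--Ueno \cite{NU}, and Liu \cite{Liu2} showed how to find the type from an equation. Schrettner \cite{Sch} has recently proved an analogue of (1) in every genus, for a finer notion of type, and has recovered the Namikawa--Ueno list from \cite{Dok2}. He also lists the singularities of integral curves of arithmetic genus at most $2$. Theorem \ref{thm:mrm} applies a count of the same kind to the whole reduced fibre.

Building a model as a double cover of a model of $\PP^1$, and indexing its chains by Farey fractions, are known techniques; see \cite{Dok1,OS,Mus}. The closest construction is that of Muselli \cite{Mus}, which treats all hyperelliptic curves with $p\ne2$. In genus $2$ the normal form reduces what is needed to one short lemma. Transfer to characteristic $0$ by Winters' theorem is also a known device; see \cite{HN} and \cite[\S1.2]{ACDL}.

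\subsection{N\'eron component groups}
The groups were first listed by Liu \cite{Liu2}. Our reductions of the intersection matrix are in the style of Lorenzini \cite{Lor}, to whom the order formula for trees is due.

\subsection{Cluster pictures, discriminants and differentials}
Cluster pictures come from \cite{DDMM1}. The idea that a change of equation re-roots a tree with a canonical centre appears in \cite{DDMM2} for semistable curves and in \cite{Now} for tame ones. Minimising the discriminant along a path of Weierstrass models is due to Liu \cite{Liu3}, who computes volume forms and component groups for the types $E_1\hy E_2\hy t$ in \cite{Liu4}. The function $\theta$ of \S\ref{s:disc} is, up to normalisation, the weight function of Musta\c t\u a and Nicaise \cite{MN}; see \cite{KW} for a related computation of integral differentials.

\subsection{Three corrections}
We noticed three places where what is proved here differs from the printed version of \cite{ACDL}.
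\begin{itemize}
\item The proviso on $\II^*_{t-m}$ and $2\I_m\hy t$ is needed in (5), since $\kappa$ is $1$ for the first and $t+1$ for the second. This agrees with the tables and with \S5 of \cite{ACDL}.
\item Type $\II_{(l+1)-0}$ is wild only for $p=2$, not for $p=2,3$.
\item One family of cluster pictures must be added for $\III\hy\III^*\hy t$ (Example \ref{ex:missing}).
\end{itemize}

\subsection{Outline of the paper}
The list of fibres and part (1) are proved in \S\ref{s:types}, parts (6) and (8) in \S\ref{s:clusters}, part (2) in \S\ref{s:phi}, and the rest in \S\ref{s:disc}. They are assembled in \S\ref{s:proof}. The tables are in \S\ref{s:tables}.

\subsection{Notation, terminology and conventions}\label{ss:notation}
MRM and MRNC stand for the minimal regular model and the minimal regular normal crossings model. As in \cite{ACDL}, the \emph{reduction type} of a model records the multiplicities $N_\Gamma$, geometric genera and intersection numbers of the components $\Gamma$ of its fibre. For each singular point of the reduced fibre it also records the number of branches on each component, and whether the point is a normal crossing. Namikawa--Ueno labels serve only as names, attached to fibres as in \cite{ACDL}.

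The curve $C$ is \emph{tame} if it becomes semistable over a tame extension. The stable types I, II, III are irreducible curves with $0,1,2$ nodes, and IV is two lines meeting three times. Types V, VI, VII consist of two curves of arithmetic genus $1$, of which $0,1,2$ are nodal.

For $p\ne2$ we write $C\colon y^2=f(x)$ and regard $f$ as a binary sextic, so $\infty$ is a root of a quintic. Its discriminant is $\Delta(f)$, and $\omega(f)=\frac{dx}y\wedge\frac{x\,dx}y$. An integral equation minimising $v(\Delta(f))$ defines $\Delta_{\min}$ and $\omega_{\min}$. The N\'eron exterior form is $\omega^0$. The \emph{cluster picture} of $f$ consists of the valuations of the differences of its finite roots, up to relabelling, and the valuation $v_c$ of its leading coefficient.

Let $\mathcal C$ be a regular model of $C$. By adjunction the gcd of the $N_\Gamma$ divides $g-1=1$. We use the following results.
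\begin{enumerate}
\item[(Q1)] (Raynaud; \cite[9.6/1]{BLR}.) Let $G$ be the abelian group generated by the components, with a relation $\sum_{\Gamma'}(\Gamma\cdot\Gamma')\Gamma'=0$ for each $\Gamma$. Then $\Phi$ is the kernel of $\deg\colon G\to\Z$, $\Gamma\mapsto N_\Gamma$.
\item[(Q2)] (\cite[8.4, 9.2, 9.5/4]{BLR}, \cite[\S2]{SGA}.) The identity component of the N\'eron model is $\mathrm{Pic}^0_{\mathcal C/R}$. Hence $\omega^0$ generates $\det H^0(\mathcal C,\omega_{\mathcal C/R})$. If $\mathcal C$ has normal crossings, the tame conductor exponent is $4-2\sum g(\Gamma)-\beta$, where $\beta$ is the first Betti number of the dual graph.
\item[(Q3)] (Saito \cite[Thm.~3.11]{Sai}; \cite[Thm.~10.4.47]{LiuB}.) Blow up the self-crossings of the MRNC fibre. Then $C$ is tame if and only if each $\Gamma$ with $p\mid N_\Gamma$ is rational and meets the rest of the fibre in exactly two points, on components of multiplicity prime to $p$.
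\item[(Q4)] (Winters \cite[3.7, 4.3]{Win}.) Take a connected configuration of smooth curves crossing normally, with multiplicities such that $N_\Gamma$ divides $\sum_{\Gamma'\ne\Gamma}N_{\Gamma'}(\Gamma\cdot\Gamma')$ for all $\Gamma$. Then some proper map from a smooth complex surface to a smooth curve has a normal crossings fibre with the same graph, genera and multiplicities.
\end{enumerate}

\section{Reduction types}\label{s:types}

\begin{theorem}\label{thm:mrm}
In genus $2$, the MRM and MRNC reduction types determine each other.
\end{theorem}

\begin{proof}
Start from the MRNC type. Intersection numbers and canonical degrees can be followed through contractions, so we know which components disappear in the MRM and how the others meet. Each connected set of contracted components becomes a point that is not a normal crossing, with one branch for each point where the set meets the rest. This gives the MRM type.

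Conversely, let $Z$ be the reduced fibre of the MRM. The canonical class is nef and has degree $2$ on the fibre. Also $Z^2\le0$, with equality only if the fibre is reduced. So $p_a(Z)\le2$, with equality exactly when the fibre is reduced. On the other hand
\[
p_a(Z)=\sum_\Gamma g(\Gamma)+\beta+\sum_Pu_P,\qquad u_P=\delta_P-\#\{\text{branches at }P\}+1,
\]
where $\beta$ is the Betti number of the incidence graph of components and singular points. Recall that $\delta_P$ is the sum of the $\delta$-invariants and pairwise intersection numbers of the branches. It follows that $u_P=0$ only at normal crossings, and that
\begin{itemize}
\item $u_P=1$ only for a cusp $A_2$, a tacnode $A_3$, or an ordinary triple point $D_4$;
\item $u_P=2$ only for a $(2,5)$-cusp $A_4$, two smooth branches with triple contact $A_5$, a cusp with a transverse line $D_5$, or a tacnode with a transverse line $D_6$.
\end{itemize}
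In every characteristic these descriptions determine the embedded resolution.

A point with $u_P=2$ exists exactly when the fibre is reduced, $\sum g(\Gamma)=\beta=0$, and just one point is not a normal crossing. The MRM type detects this. If there is no such point, each singularity is determined by its number of branches and is symmetric in them, so the MRNC type follows. If there is one, its branches lie on distinct components that meet nowhere else. There are no further components, since they would form trees ending in $(-1)$-curves. The number of branches and the intersection numbers now separate the four cases. For $D_5$, the two choices of cuspidal component differ by a symmetry of the type.
\end{proof}

\subsection{Chains}\label{ss:chains}
A \emph{Farey path} is an increasing sequence of reduced fractions $a_i/b_i$, possibly ending with $\infty=1/0$, such that $a_{i+1}b_i-a_ib_{i+1}=1$. A \emph{chain of weight $o$ from $s$ to $s'$} is a sequence of components of multiplicities $ob_i$, indexed by a Farey path from $s$ to $s'$. Consecutive members cross, and the inner members are smooth rational curves meeting nothing else. The index $\infty$ stands for no component.

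Blowing up inserts a mediant, and every Farey path is obtained in this way from the unique shortest path with the same ends. So, once its inner $(-1)$-curves are contracted, a chain depends only on $o,s,s'$. Its indices may be translated by an integer, or negated and reversed. We attach three kinds of \emph{arm} to a component of multiplicity $N$. In each case $0\le e<N$ and the weight is $\gcd(N,e)$.
\begin{itemize}
\item The \emph{tail} $e$ is a chain from some $a/b$ to $\infty$ with multiplicities $N,e,\dots$; it is empty if $e=0$. Here $e\equiv-a^{-1}N/b \pmod N$, with the inverse taken modulo $b$. If $b\mid 24$, this says $e/N\equiv-a/b\pmod 1$.
\item The \emph{loop} $L_q(e)$ is a chain from $-e/N$ to $q+e/N$ with both ends on the component.
\item The \emph{fork} $F_q(e)$ is a chain from $-e/N$ to $q$ whose last member carries two leaves of half its multiplicity. Thus $F_0(0)$ is a pair of tails $N/2$.
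\end{itemize}
The symbol $N(\dots)$ denotes a rational \emph{central component} of multiplicity $N$ with the listed arms, and $N_{g1}(\dots)$ one of genus $1$. The symbol $N_{\times2}(\dots)$ denotes two rational central components, each carrying the listed tails, with the loops running from one to the other.

\subsection{Normal forms}
Until Corollary \ref{cor:allp} we assume $p\ne2$. Let $\BT$ be the tree of discs $(x_0,r)=\{x: v(x-x_0)\ge r\}$ with $x_0\in K$ and $r\in\mathbb R$, metrised by the \emph{depth} $r$. Its \emph{vertices} are the points of integer depth. This is the Bruhat--Tits tree of $\mathrm{PGL}_2(K)$, and its set of ends is $\PP^1(K)$. For $f=\sum c_i(x-x_0)^i$ put
\[
\nu(x_0,r)=\min_i\,(v(c_i)+ir),\qquad \lambda=\nu-3r .
\]
A change of equation alters $\lambda$ by a constant and preserves the parity of $\nu$ at each vertex. It is enough to check this for translations, scalings and $x\mapsto1/x$.

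Each direction at a point of $\BT$ corresponds to an open disc of $\PP^1(\bar K)$. Its \emph{order} $n$ is the number of roots in that disc. By the Newton polygon, $\lambda$ has slope $n-3$ in that direction. Since there are only six roots, $\lambda$ is concave along every line.

Consider a point $(0,d)$, with $d=a/b$ in lowest terms. Let $i$ and $j$ be the orders of the directions towards $0$ and $\infty$. The terms of $f$ of least valuation there reduce to a multiple of $x^ih(x^b/\pi^a)$, where $h\in k[X]$, $h(0)\ne0$ and
\begin{equation}\label{eq:count}
i+j+b\deg h=6,\qquad \nu(0,d)=c+(6-j)d\quad\text{with }c\in\Z .
\end{equation}
If $b=1$, the roots of $h$ are further directions of $\BT$. If $b>1$, then $\BT$ has only two directions at the point. We then call a root of $h$ of multiplicity $n$ a \emph{side direction} of order $n$.

Call the point an \emph{elliptic point with parameter $s$} if $d=2s$, $j=3$, $c$ is even, and all other directions have order at most $2$. Then $i+b\deg h=3$, which forces $b\le3$. So the fractional part $\alpha$ of $s$ is one of the eight values in Table 2. A direction of order $2$ can occur only if $b=1$. Its roots then separate at distance $l/2$ for some $l\ge1$; we put $l=0$ if there is no such direction. Table 2 names the pair $(\alpha,l)$ by a Kodaira symbol $E$.

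\begin{proposition}\label{prop:normal}
The curve $C$ has an equation of one of the following forms.
\begin{enumerate}
\item[(A)] The function $\lambda$ is maximal only at $\xi=(0,d)$, where $0\le d<1$ and $c\in\{0,1\}$, and all directions at $\xi$ have order at most $2$. If $d\ne0$, then $(i,j,d,c)$ occurs in Table 1.
\item[(B)] The function $\lambda$ is maximal, and equal to $0$, exactly on the segment from $\xi_1=(0,2s_1)$ to $\xi_2=(0,-2s_2)$, where $s_1+s_2>0$. These are elliptic points with parameters $s_1,s_2$, in the coordinates $x$ and $1/x$ respectively.
\item[(C)] The function $\lambda$ is maximal only at $\xi=(0,\frac12)$, where $i=j=c=0$ and there is a side direction of order $3$. In the tree of $K'=K(\sqrt\pi)$, this direction leads after a distance $2s>0$ to an elliptic point $\xi_1$ with parameter $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Walk in $\BT$ along directions of order at least $4$. The walk never turns back. It stops, because an infinite ray converges to a point of $\PP^1(K)$, which would be a multiple root. So $\lambda$ has a maximum. At most two directions at a point have order $3$, so the set of maxima is a point or a segment, bounded for the same reason.

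Suppose it is a point. Translating and scaling $x$ and scaling $y$, we move it to $(0,d)$ with $0\le d<1$ and $c\in\{0,1\}$. All directions of $\BT$ there have order at most $2$. This settles the case $d=0$. If $d\ne0$, the substitution $x\mapsto\pi/x$ acts by
\[
(i,j,d,c)\longmapsto\bigl(j,\ i,\ 1-d,\ c+i+(6-i-j)d \bmod 2\bigr).
\]
So we may assume $i\le j$; that $d\le\frac12$ if $i=j$; and that $c=0$ if moreover $d=\frac12$. Table 1 lists the solutions of $b\mid 6-i-j$ with $i,j\le2$ under these conditions. A solution is listed twice when $\deg h\ge2$, since $h$ may then have a double root. A triple root requires $b=2$ and $i=j=0$, which is case (C). In that case follow the three roots in the tree of $K'$ until they no longer share a direction of that tree, say at the disc $\xi_1$ with centre $x_0\in K'$. With $w=(x-x_0)/\sqrt\pi$, the polynomial $f$ is a unit times $(\sqrt\pi)^6w^3$ along the way. So $\xi_1$ is an elliptic point in the coordinate $w$.

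If the maxima form a segment, move it into the line from $0$ to $\infty$. On it $\nu=c+3r$. Scaling $x$ by $\pi$ changes the parity of $c$, so we can arrange $c=0$. This is (B).
\end{proof}

The \emph{central points} are $\xi$ in (A), $\xi_1$ and $\xi_2$ in (B), and $\xi_1$ in (C). We put $t=\lfloor s_1\rfloor+\lfloor s_2\rfloor$ in (B) and $t=\lfloor s\rfloor$ in (C). Scaling $x$ by $\pi^2$ in (B) changes $(s_1,s_2)$ by $\pm(1,-1)$. The discrete data in these two cases are therefore $(\{E_1,E_2\},t)$ and $(E,t)$. By the \emph{normal form} we mean the resulting entry of \S\ref{s:tables}, with its parameters.

\subsection{The special fibre}
The vertices of a finite subtree of $\BT$ are the components of a regular semistable model of $\PP^1_K$. Blowing up nodes adds the points of any Farey path along an edge. In the resulting model $\mathcal X$, the component of $(0,a/b)$ has multiplicity $b$ and coordinate $x^b/\pi^a$, and $f$ has order $b\nu$ along it. The directions at $(0,a/b)$ are points of this component. To each we attach coordinates $z,w$ and numbers $o,r_0,\varepsilon$:
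\begin{equation}\label{eq:data}
\begin{array}{l|ccccc}
\text{direction}&z&w&o&r_0&\varepsilon\\\hline
\text{in $\BT$, away from $\infty$}&\pi&x-x_0&1&d&\nu-nd\\
\text{in $\BT$, towards $\infty$}&\pi&1/x-x_0&1&-d&\nu-(6-n)d\\
\text{side}&\text{equation of the component}&\text{second parameter}&b&0&b\nu
\end{array}
\end{equation}
The monomial valuations with $v(w)=r\,v(z)$, for $r$ in a Farey path starting at $r_0$, form a chain of weight $o$ in a blow-up of $\mathcal X$. We can choose $w$ so that, along this chain and up to units and squares,
\begin{equation}\label{eq:local}
f=z^\varepsilon w^n\quad(n\ne2),\qquad f=z^\varepsilon(w^2-uz^q)\quad(n=2),
\end{equation}
with $u$ a unit and $q>2r_0$ an integer. For $n=3$ this is meant as far as the next central point.

Indeed, for a direction of $\BT$ of order $1$ or $2$, let $w$ vanish at the mean of its roots, which is $K$-rational. Orders $0$ and $3$ are clear. For a side direction we work in the completed local ring, where units are squares. If $p\nmid b$, this is also a completed local ring of $\PP^1$ over $R[\pi^{1/b}]$, with coordinate $x/\pi^d$, and we make the same choice there with $z=\pi^{1/b}$. If $p\mid b$, then $n\le2$, and the case $n=1$ is immediate. For $n=2$ write $z^{-\varepsilon}f=w^2-uz^q$ with $q\ge1$. If $u=u_1w+u_2z$ is not a unit, replacing $w$ by $w-u_1z^q/2$ increases $q$. This process stops, as otherwise $z^{-\varepsilon}f$ would be a square, whereas its divisor is reduced.

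Call a prime divisor \emph{odd} if $f$ has odd order along it. Take the Farey paths fine enough that the divisor of $f$ has normal crossings with the fibre and no two odd divisors meet. The last condition is achieved by blowing up their crossings. The normalisation $\mathcal Y$ of $\mathcal X$ in $K(C)$ is locally obtained by adjoining the square root of a unit or of a parameter. So it is a regular normal crossings model of $C$.

\begin{lemma}\label{lem:arms}
Over a direction with data $(o,r_0,\varepsilon,n)$, the fibre of $\mathcal Y$ has
\[
\begin{array}{lll}
\text{one chain of weight $o$,}&\text{indexed by }(\varepsilon+r)/2,&\text{if $n$ is odd;}\\
\text{two chains of weight $o$,}&\text{indexed by }r,&\text{if $n$ and $\varepsilon$ are even;}\\
\text{one chain of weight $2o$,}&\text{indexed by }2r,&\text{if $n$ is even and $\varepsilon$ is odd.}
\end{array}
\]
For $n\le1$ these are tails. For $n=2$, after contracting $(-1)$-curves, the two chains join into a loop from $r_0$ to $q-r_0$, and the single chain is a fork from $2r_0$ to $q$.

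If $b\nu$ is odd, the component of $(0,d)$ is covered by a rational component of multiplicity $2b$. If $b\nu$ is even, it is covered with multiplicity $b$ by the double cover branched at the directions that have one chain. This cover splits if there are none.
\end{lemma}

\begin{proof}
An odd component lifts isomorphically, with doubled multiplicity. An even one lifts to the double cover branched where it meets odd divisors, with the same multiplicity. This gives the last paragraph.

Represent $r=a'/b'$ by the vector $(a',b')$. The order of $z^\varepsilon w^n$ on its component is $\varepsilon b'+na'$. If $n$ and $\varepsilon$ are even, the cover splits along the chain. Otherwise the vectors of even order form a lattice $\Lambda$ of index $2$ in $\Z^2$. Consecutive vectors of the path form a basis of $\Z^2$ and are not both odd, so their parities alternate. Doubling the odd ones gives the multiplicities upstairs, and consecutive vectors now form bases of $\Lambda$. Identify $\Lambda$ with $\Z^2$ by $(a',b')\mapsto(\frac{\varepsilon b'+a'}2,b')$ if $n$ is odd, and by $(a',b')\mapsto(a',\frac{b'}2)$ if $n$ is even. This gives the stated chains.

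For $n=2$ this applies up to $r=q/2$. Now apply the case $n\le1$ at that component. If $q$ is even, it has two further directions of order $1$. Each gives a tail of weight $o$ from $(\varepsilon+q)/2$. If $q$ is odd, it has a side direction of order $1$, which gives an empty tail. It also has a direction of order $0$, along which $f=z^{\varepsilon+q}$. This gives one empty tail if $\varepsilon$ is even, and two tails of weight $o$ from $q/2$ if $\varepsilon$ is odd. In all four cases a single rational component lies over $r=q/2$. It carries nothing more if $\varepsilon$ is even, and two leaves of multiplicity $o$ if $\varepsilon$ is odd.
\end{proof}

\begin{theorem}\label{thm:fibres}
For $p\ne2$, the MRNC fibre of each normal form is the one given in \S\ref{s:tables}. These fibres are distinct, except that $\II^*_{t-m}$ and $2\I_m\hy t$ agree.
\end{theorem}

\begin{proof}
In case (A), substitute \eqref{eq:count} and \eqref{eq:data} into Lemma \ref{lem:arms}. For example, $(i,j,d,c)=(1,2,\frac13,1)$ has $b\nu=7$, so $N=6$. The direction towards $0$, the side direction and the direction towards $\infty$ have data
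\[
(o,r_0,\varepsilon,n)=(1,\tfrac13,2,1),\qquad(3,0,7,1),\qquad(1,-\tfrac13,1,2).
\]
They give a tail from $\frac76$, a tail from $\frac72$ and a fork from $-\frac23$ to $q=l$. The fibre is $6(5,3,F_l(4))$.

The same substitution at an elliptic point gives Table 2. The direction of order $3$ there has $r_0=-2s$ and $\varepsilon$ even, so its chain starts at $-s$ modulo $1$. In (B) this chain runs from $-s_1$ to $s_2$, or equivalently from $-\alpha_1$ to $t+\alpha_2$. In (C) all weights are doubled, and the chain runs from $-\alpha$ to $t$. Its last member lies over $\xi$. That component is rational of multiplicity $2$, with an empty tail towards $0$ and two tails $1$ towards $\infty$, so the chain is a fork.

Every central component has positive genus or at least three crossing branches. Hence shortening the chains leaves the MRNC model. The only other components with this property are the ends of forks, and no central component in the list has the shape of such an end. So the fibre determines its symbol, the parameter of each chain being recovered from its length $s'-s=\sum1/(b_ib_{i+1})$. The symbols in (A) are visibly distinct. Case (B) is the only one with two central components joined by a single chain of weight $1$, and cutting that chain recovers $E_1,E_2,t$. The symbols in (C) are distinct, and occur in (A) only for $E=\I_m$.
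\end{proof}

\begin{corollary}\label{cor:allp}
For every $p$, the MRNC fibre of $C$ occurs in \S\ref{s:tables}.
\end{corollary}

\begin{proof}
Blow up its self-crossings and apply (Q4). We get a curve over $\mathbb C(\!(\pi)\!)$ with the same MRNC type. It is geometrically connected because the multiplicities are coprime, and it has genus $2$ by adjunction. Now apply Proposition \ref{prop:normal} and Theorem \ref{thm:fibres}.
\end{proof}

\begin{remark}
All entries occur when $p\ne2$. In (A), multiply $\pi^c$ by a factor for each direction. A direction of $\BT$ takes the linear or quadratic form in \eqref{eq:local}. A side direction takes $x^b-u\pi^a$ if simple, and $(x^b-\pi^a)^2-\pi^ex^{e'}$ with $e+e'd=2a+q/b$ and $0\le e'<b$ if double. In (B) take $f_1(x)\cdot x^3f_2(1/x)$, and in (C) take the norm from $K'$ of $f_1(x-\sqrt\pi)$, where the $f_i$ are monic cubics built in the same way. If the result is inseparable, perturb it slightly.
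\end{remark}

\section{Cluster pictures}\label{s:clusters}

In this section $p\ne2$ and $C$ is tame. By (Q3), $p$ divides no central multiplicity, so $p\nmid b$ at each central point. Let $H$ be the convex hull of the six roots in the tree of all discs of $\bar K$. A side direction of order $n$ becomes $b$ conjugate directions of $H$, each containing $n$ roots.

The normal form therefore determines $H$ as a metric tree. At a central point, a direction of order $1$ gives a ray to a root. A direction of order $2$ gives an edge of length $(q/2-r_0)/o$, ending at a \emph{twin}, where two rays separate. In (B) and (C) there is also a \emph{middle edge}, with three roots on each side. Its length is $2s_1+2s_2$ in (B) and $2s$ in (C), where $\xi$ is its midpoint. All lengths are now measured by $v$.

\begin{theorem}\label{thm:pictures}
\begin{enumerate}
\item The potential stable type is \textup{I, II, III} or \textup{IV} in case \textup{(A)}, according as $H$ has $0,1,2$ or $3$ twins. In the other cases it is \textup{V, VI} or \textup{VII}, according as $H$ has $0,1$ or $2$ twins.
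\item The cluster pictures of the equations of $C$ are exactly those given by Table 3.
\item Any one of these pictures determines the normal form.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Pass to an extension over which the roots are rational and both $r$ and $\nu$ are even integers at all branch points of $H$. The normal form becomes $\I_{l-m-n}$ or $\I_l\hy\I_m\hy t$, and the non-zero subscripts correspond to the twins. These fibres are semistable, with the stated stable models.

(2) Take a sextic equation, and let $\eta$ be the point of $H$ nearest to its point at infinity $P\in\PP^1(K)$. The picture is obtained by hanging $H$ from $\eta$. That is, the proper clusters are $\eta$ and the branch points of $H$, and relative depths are distances in $H$.

The maxima of $\lambda$ lie in $H\cap\BT$, and the path from them to $P$ lies in $\BT$. So $\eta\in H\cap\BT$, and the path leaves $\eta$ in a direction of $\BT$ of order $0$. Let $\eta'$ be the first vertex on it from $\eta$ onwards. Along this ray the depth decreases and $\nu=v_c+6r$. Hence
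\begin{equation}\label{eq:view}
\text{top depth}\equiv\operatorname{dist}(\eta,\eta')\pmod1,\qquad v_c\equiv\nu(\eta')\pmod2 .
\end{equation}
The right-hand sides may be computed from the normal form. Conversely, every direction of $\BT$ of order $0$ at a point of $H$ contains a $K$-rational point, which can be moved to infinity. Scaling $x$ and $y$ then gives every solution of \eqref{eq:view}.

It remains to list these directions. The tree $H\cap\BT$ consists of the maxima of $\lambda$ and the edges leaving them in directions of $\BT$ of order $1$ or $2$. It continues beyond a twin to both roots if $q$ is even, and stops at the twin if $q$ is odd. Every vertex has a direction of order $0$, since $k$ is infinite. Any other point has one only where $H\cap\BT$ stops. Evaluating $\nu(\eta')$ by \eqref{eq:local} gives the four rows of Table 3.

For a quintic, the smallest disc containing the five finite roots lies on the path from the maxima of $\lambda$ to $\infty$, so it has a centre in $K$. After a translation and a scaling, all five roots have positive valuation. The substitution $x=X/(1-X)$ then adds the root $1$ and keeps $v_c$ and all depths. Conversely, a root outside a cluster of size $5$ is rational, and this step can be reversed.

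(3) A picture determines $H$ and the depth of each of its points. It also determines $\nu(x_0,r)=v_c+\sum_\rho\min(v(x_0-\rho),r)$ on $H$, where $\rho$ runs over the finite roots. The shape of $H$ locates the central points and the twins, and shows whether we are in case (A).

In (A), translate $\xi$ to $(0,d)$, which does not change the picture. We read off $d$, $j$ and $c$. If $b>1$, the subtrees at $\xi$ in side directions come in isometric sets of $b$. So the subtree towards $0$ is the one left over, if any. The normalisation in Proposition \ref{prop:normal} uses only these data.

Now suppose there is a middle edge. If the top cluster is not interior to it, we are in (B). A translation puts the edge on the line from $0$ to $\infty$, and again the normalisation uses only depths and $\nu$. If the top cluster is interior, its depth lies in $\Z$ in case (B) and in $\frac12+\Z$ in case (C), by the proof of (2). In (C), $s$ is the relative depth of the two triples. In (B), their relative depths are $2s_1+r$ and $2s_2-r$ with $r\equiv v_c\pmod2$. This determines $(s_1,s_2)$ up to multiples of $(1,-1)$.
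\end{proof}

\begin{example}\label{ex:missing}
For $\III\hy\III^*\hy t$ take $s_1=t+\frac14$ and $s_2=\frac34$. Hanging $H$ from the middle edge gives two triples, of relative depths $2s_1+r$ and $2s_2-r$, with $v_c\equiv r$. Each elliptic point also has a ray with $r_0=2s_i$ and $\varepsilon=4s_i$ odd. Hanging from it gives a cluster of size $5$ and relative depth $r-2s_i$, containing a triple of relative depth $2t+2$, with $v_c\equiv r+1$. So for either parity of $v_c$, the first relative depth takes both values $\frac12$ and $\frac32$ modulo $2$. Table 5 of \cite{ACDL} shows only $\frac32$.
\end{example}

\section{N\'eron component groups}\label{s:phi}

We use (Q1). The relations, weighted by the multiplicities, sum to zero. So the relation of any one component of multiplicity $1$ is redundant. Also $\Phi\cong G/\langle U\rangle$ for any $U$ of degree $1$.

The relations of the inner members of a chain are exactly the linear relations among the vectors $(a_i,b_i)$. Thus the member $a_i/b_i$ equals $b_iU+a_iS$ for two generators $U,S$, where $\deg U$ is the weight and $\deg S=0$. In these terms the relation of a central component does not depend on the Farey path chosen. A tail adds the relation $S=0$. A fork ending at $q$, with leaves $P,P'$, adds
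\begin{equation}\label{eq:fork}
2P=2P'=U+qS,\qquad P+P'=U+(q+1)S .
\end{equation}
Setting the central component equal to $0$ attaches a finite group to each arm. With $e/N=a/b$ in lowest terms, it is
\[
\begin{array}{lll}
\text{tail }e:&\Z/b,&\text{generated by the first member};\\
L_q(e):&\langle U,S\mid bU=aS,\ (2a+qb)S=0\rangle,&\text{cyclic of order }b(2a+qb);\\
F_q(e):&\langle P,S\mid 2bP=(a+qb)S,\ 2S=0\rangle,&\Z/4b\text{ if $a+qb$ is odd, and }\Z/2\times\Z/2b\text{ if not}.
\end{array}
\]

\begin{lemma}\label{lem:star}
Suppose there is one central component, of multiplicity $N$. Let $Q$ be the direct sum of the groups of its arms, and let $\tau\in Q$ be the sum of its neighbours. Then $\Phi=\ker(\deg\colon Q/\langle\tau\rangle\to\Z/N)$, and:
\begin{enumerate}
\item $|\Phi|=|Q|/N^2$.
\item If two tails have weights prime to a prime $\ell$, the $\ell$-part of $\Phi$ is that of the sum of the groups of the other arms.
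\item If the arms are one tail and one loop, then $\Phi$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The central component generates a subgroup of $G$ that maps isomorphically to $N\Z$, and the quotient is $Q/\langle\tau\rangle$. This gives the description of $\Phi$. The intersection matrix of the arms is non-singular and sends their multiplicity vector to $-N\tau$. Since the multiplicities of the fibre are coprime, $\tau$ has order $N$ and $\deg$ is onto. This proves (1).

In (2), the $\ell$-parts of both tail groups are isomorphic to that of $\Z/N$. The relation $\tau=0$ eliminates one, and the condition $\deg=0$ eliminates the other. In (3), $\tau=0$ eliminates the tail, so $\Phi$ is a subquotient of a cyclic group.
\end{proof}

\begin{theorem}\label{thm:phi}
The component groups are those given in \S\ref{s:tables}.
\end{theorem}

\begin{proof}
Lemma \ref{lem:star}(1)--(3) give the groups $\Phi_E$ of Table 2, and every row of Table 1 with one central component except $\II^*_{(l+1)-m}$ and the last row. The fibre $\II^*_{(l+1)-m}$ also belongs to (C). We treat the remaining cases.

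\emph{Cases \textup{(B)} and \textup{(C)}.} Let $G_E$ be the group of the fibre in Table 2, with the marked tail made non-empty by a blow-up if necessary. The relation $S=0$ on that tail belongs to a component of multiplicity $1$, so it follows from the others. These others hold in $G$, so $S=0$ in $G$. In (B), $G$ is therefore the sum of $G_{E_1}$ and $G_{E_2}$ amalgamated along $U$, and $\Phi=G/\langle U\rangle=\Phi_{E_1}\times\Phi_{E_2}$. In (C), \eqref{eq:fork} becomes $P=P'$ and $U=2P$, so $\Phi=G/\langle P\rangle=\Phi_E$.

\emph{Type $\I_{l-m-n}$.} If $n=0$, then $\Phi=Q$. Otherwise $\Phi$ is given by $S_1+S_2+S_3=0$ and $lS_1=mS_2=nS_3$. Either way it is the torsion of the cokernel of $M=\left(\begin{smallmatrix}l+n&n\\n&m+n\end{smallmatrix}\right)$.

\emph{Type $\I^*_{l-m-n}$.} Here $\tau=S_1+S_2+S_3$ and $|\Phi|=16$. The group is generated by $S_1,S_2$ and $T_i=P_i-P_3$ for $i=1,2$. They satisfy $2S_i=0$ and $2(T_1,T_2)=(S_1,S_2)M$, and these relations define a group of order $16$. Diagonalising $M$ gives $X_{n_1}\times X_{n_2}$, where $n_1,n_2$ are its elementary divisors.

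\emph{The fibre $2(L_l(1),F_m(0))$.} Let $U,S$ generate the loop and $P,S'$ the fork. Then $\tau=(l+1)S+S'$. So $\Phi$, which has order $4l+4$, is generated by $S$ and $T=U-P$, with $(2l+2)S=0$ and $2T=(1+(l+1)m)S$. This is $W_{l+1,m}$.

In the last two cases, set the leaf of the tail $1$ on the first central component equal to $0$. That central component then vanishes too. The relation of the second central component eliminates its own tail $1$, and we drop the relation of that leaf.

\emph{The fibre $2_{\times2}(1,L_l(1),L_m(0))$.} The second central component equals $(4l+4)U$ on the first loop and $mS'$ on the second. The relation of the first central component is $U+S'=0$. So $\Phi=\Z/(4l+m+4)$.

\emph{The fibre $3_{\times2}(1,2,L_m(0))$.} Let $P,P'$ be the ends of the two tails $2$. The relations are $3P=0$, $2P+S=0$ and $3P'=mS$. So $\Phi=Y_m$.
\end{proof}

\section{Conductors, discriminants and holomorphic volume forms}\label{s:disc}

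\subsection{Conductor exponent and tameness}

\begin{proposition}\label{prop:tame}
The tame conductor exponents are those given in \S\ref{s:tables}. The curve is wild if and only if $p$ divides the multiplicity of a central component.
\end{proposition}

\begin{proof}
The exponents are read from the fibres by (Q2). If $p$ divides a central multiplicity, $C$ is wild by (Q3). Suppose it does not. Then all weights are prime to $p$, and so are the multiplicities of the leaves and of the ends of forks. A component of multiplicity divisible by $p$ therefore has exactly two neighbours in a chain. Their multiplicities are prime to $p$, since the gcd of consecutive multiplicities is the weight. So $C$ is tame by (Q3).
\end{proof}

\subsection{Minimal Weierstrass models}
From now on $p\ne2$ and $f$ is in normal form. Up to $\mathrm{GL}_2(R)$ and units, every equation of $C$ arises from a substitution $x=x_0+\pi^rX$, $y=\pi^eY$, where $(x_0,r)$ is a vertex. The new equation is integral if and only if $2e\le\nu(x_0,r)$. The substitution multiplies $\Delta$ by $\pi^{10(3r-2e)}$ and $\omega$ by $\pi^{2e-3r}$. Hence
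\begin{equation}\label{eq:mu}
v(\Delta_{\min})=v(\Delta(f))+10\mu,\qquad v(\omega_{\min}/\omega(f))=-\mu,\qquad \mu=\min_{\text{vertices}}\bigl(3r-2\lfloor\nu/2\rfloor\bigr).
\end{equation}

\begin{lemma}\label{lem:mu}
We have $\mu=-1$ in the five rows of Table 1 with $\nu>3$. We have $\mu=1$ in the two rows marked $\dagger$ when $l=-1$, and in case \textup{(B)} when $t=-1$. Otherwise $\mu=0$.
\end{lemma}

\begin{proof}
The quantity minimised is $-\lambda$ or $-\lambda+1$, according as $\nu$ is even or odd, and $\lambda$ is an integer at vertices. So the minimum is attained at a vertex where $\lambda$ is largest.

In (A) with $d=0$ this vertex is $\xi$, and $\mu=0$. In (C) and the rest of (A) it is $(0,0)$ or $(0,1)$, by concavity. Here $\nu(0,1)=\nu(\xi)+i(1-d)$, and $\nu(0,0)=c$ except that $\nu(0,0)=c-1$ when $l=-1$. This gives the stated values.

In (B) we have $\lambda\le0$, so $\mu\ge0$. Equality holds exactly when the segment contains a vertex of even depth, that is, when $t\ge0$. If $t=-1$, take $s_1=\alpha_1\ge\alpha_2=s_2+1$. Since $\alpha_1+\alpha_2>1$, either $\alpha_2\ge\frac12$ and $\nu(0,1)=3$, or $\alpha_2\in\{\frac14,\frac13\}$ and $\nu(0,1)=2$. In both cases $\mu=1$.
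\end{proof}

\subsection{The N\'eron exterior form}
For a holomorphic differential $\phi\ne0$ and a component $\Gamma$ of a regular model $\mathcal C$, put $\theta_\Gamma=(\ord_\Gamma\phi+1)/N_\Gamma$. The order is taken in $\omega_{\mathcal C/R}$. Thus $\phi\in H^0(\mathcal C,\omega_{\mathcal C/R})$ if and only if all $\theta_\Gamma>0$.

\begin{lemma}\label{lem:theta}
On the MRNC model, $\theta$ attains its minimum at a central component. Over a central point $\zeta$ of depth $r$, with Gauss valuation $v_\zeta$ extending $v$, the differential $\phi=\psi(x)\,dx/y$ has
\[
\theta=v_\zeta(\psi)+r+1-\nu(\zeta)/2 .
\]
\end{lemma}

\begin{proof}
The divisor of $\phi$ plus the reduced fibre is $\sum N_\Gamma\theta_\Gamma\Gamma$ plus an effective horizontal divisor. For a smooth rational $\Gamma$ with $e$ crossings, adjunction therefore gives
\[
\sum_{\Gamma'\ne\Gamma}(\Gamma\cdot\Gamma')\,N_{\Gamma'}(\theta_{\Gamma'}-\theta_\Gamma)\le e-2 .
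\]
At a leaf with neighbour $\Gamma'$, this says $\theta_\Gamma\ge\theta_{\Gamma'}+1/N_{\Gamma'}$. At the end of a fork each leaf then contributes at least $\frac12$ to the sum, so $\theta$ is no larger at the third neighbour. When $e=2$, if $\theta$ is at least $\theta_\Gamma$ on one side, it is at most $\theta_\Gamma$ on the other. So $\theta$ weakly decreases along tails and forks towards the centre, and on any other chain it is least at an end.

On $\mathcal X$ we have $\theta(dx)=r+1$ at vertices. Blowing up a node adds the values of $\ord+1$ and adds the multiplicities, so the formula holds along edges. Blowing up a smooth point of a component of multiplicity $2$ raises both $\theta$ and the depth by $\frac12$. So it also holds along the side direction in (C). Finally, passing to the tame cover $\mathcal Y$ multiplies $\ord+1$ and $N_\Gamma$ by the same ramification index.
\end{proof}

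\begin{theorem}\label{thm:kappa}
For $p\ne2$, the value of $\kappa$ is the one given in \S\ref{s:tables}.
\end{theorem}

\begin{proof}
At each central point, $v_\zeta(c_0+c_1x)=\min(v(c_0),v(c_1)+v_\zeta(x))$ for $c_0,c_1\in K$. In (C) this holds because $v_\zeta(x)=\frac12$. Let $\sigma_1$ and $\sigma_2$ be the maxima of $\nu/2-r$ and $\nu/2-r-v_\zeta(x)$ over the central points. By Lemma \ref{lem:theta}, the forms $\pi^{\lfloor\sigma_1\rfloor}dx/y$ and $\pi^{\lfloor\sigma_2\rfloor}x\,dx/y$ are a basis of $H^0(\mathcal C,\omega_{\mathcal C/R})$. By (Q2) and \eqref{eq:mu},
\begin{equation}\label{eq:kappa}
\kappa=\lfloor\sigma_1\rfloor+\lfloor\sigma_2\rfloor+\mu,\qquad
(\sigma_1,\sigma_2)=\begin{cases}(\nu/2-d,\ \nu/2-2d)&\text{in (A)},\\(s_1,\ s_2)&\text{in (B)},\\(1+s/2,\ 1/2+s/2)&\text{in (C)}.\end{cases}
\end{equation}
In (C) we used $r=\frac12+s$ and $\nu=3+3s$ at $\xi_1$. So $\kappa=t+\mu$ in (B) and $\kappa=t+1+\mu$ in (C). Lemma \ref{lem:mu} now gives all the entries.
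\end{proof}

\subsection{Minimal discriminants}

\begin{theorem}\label{thm:disc}
If $p\ne2$ and $C$ is tame, then $v(\Delta_{\min})$ is as given in \S\ref{s:tables}.
\end{theorem}

\begin{proof}
Over $\bar K$, scale $x$ so that a maximum of $\lambda$ becomes the unit disc, and scale $f$ to be primitive. This lowers $v(\Delta)$ by $10\max\lambda$. For a primitive form, each pair of roots contributes to $v(\Delta)$ twice the length shared by their paths from the unit disc. With \eqref{eq:mu} we get
\begin{equation}\label{eq:disc}
v(\Delta_{\min})=10(\max\lambda+\mu)+2\,(\text{total length of the edges to twins})+6\,(\text{length of the middle edge}).
\end{equation}
In (A) with $d=0$ this is $10c+l+m+n$. In Table 1 it is $10(\nu-3d+\mu)+(l+2d)+m$, where $l+2d$ and $m$ appear only in rows with those parameters. In (B) it is $10\mu+l_1+l_2+12(s_1+s_2)$, and in (C) it is $15+l+12s$.
\end{proof}

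\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\begin{proof}
Corollary \ref{cor:allp} and Theorem \ref{thm:mrm} give the list of types and part (1), for every $p$. Parts (2)--(4) depend only on the MRNC fibre, and are Theorem \ref{thm:phi} and Proposition \ref{prop:tame}.

Let $p\ne2$. By Theorem \ref{thm:fibres} the fibre determines the normal form, except for the pair $\II^*_{t-m}$ and $2\I_m\hy t$. These are tame by Proposition \ref{prop:tame}, and their potential stable types differ by Theorem \ref{thm:pictures}(1). The normal form gives (5) by Theorem \ref{thm:kappa}, (6) and (8) by Theorem \ref{thm:pictures}, and (7) by Theorem \ref{thm:disc}.
\end{proof}

\section{Classification: Reduction types and associated invariants}\label{s:tables}

MRNC fibres are written in the notation of \S\ref{ss:chains}. The MRM fibre is obtained by contracting $(-1)$-curves. The column MRM gives its number of components, and the singular point created if there is any contraction. The tame conductor exponent is $\mathfrak f$. A type is wild exactly when $p$ divides a central multiplicity, which is the number in front of the bracket. The potential stable type is given by Theorem \ref{thm:pictures}(1). We write
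\[
X_l=\begin{cases}(\Z/2)^2&2\mid l,\\\Z/4&2\nmid l,\end{cases}\qquad
Y_l=\begin{cases}(\Z/3)^2&3\mid l,\\\Z/9&3\nmid l,\end{cases}\qquad
W_{l,m}=\begin{cases}\Z/4l&2\mid lm,\\\Z/2\times\Z/2l&2\nmid lm.\end{cases}
\]
The mark $\dagger$ means that, when the parameter $l$ or $t$ equals $-1$, the number of components is lowered by $1$, $\kappa$ is raised by $1$ and $v(\Delta_{\min})$ is raised by $10$. The four lists below contain $8+33+55+10=106$ families.

\subsection*{Case (A) with $d=0$}
Let $l\ge m\ge n\ge0$ be the exponents $q$ of the directions of order $2$, padded with zeros. Put $n_1=\gcd(l,m,n)$ and $n_2=(lm+mn+nl)/n_1$, with $n_1=n_2=0$ if $l=0$. In both types $\kappa=0$ and $v(\Delta_{\min})=l+m+n+10c$.
\begin{itemize}
\item Type $\I_{l-m-n}$ has $c=0$. If $n>0$ the fibre is $1_{\times2}(L_l(0),L_m(0),L_n(0))$. If $n=0$ there is one central component of multiplicity $1$, with a loop $L_q(0)$ for each non-zero parameter $q$, and its genus is $2$ minus the number of loops. The exponent $\mathfrak f$ is the number of non-zero parameters among $l,m$. There are $l+m+n+1-\mathfrak f$ components, and $\Phi$ is the torsion subgroup of $\Z/n_1\times\Z/n_2$.
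\item Type $\I^*_{l-m-n}$ has $c=1$. The fibre is $2(F_l(0),F_m(0),F_n(0))$, with $l+m+n+7$ components. Here $\mathfrak f=4$ and $\Phi=X_{n_1}\times X_{n_2}$.
\end{itemize}

\subsection*{Table 1: case (A) with $d\ne0$}
If $j=2$, the direction towards $\infty$ has $q=l$, which is any integer greater than $-2d$. A bullet marks a side direction of order $2$, with $q=m\ge1$. In the last row the direction towards $0$ has $q=m+1\ge2$. Page numbers separate types that share a label in \cite{NU}.

\begingroup
\footnotesize
\setlength{\tabcolsep}{2.6pt}
\renewcommand{\arraystretch}{1.25}
\begin{longtable}{|*{4}{>{$}c<{$}}|*{2}{>{$}l<{$}}|*{6}{>{$}c<{$}}|}
\hline
i,j&d&c&\nu&\text{Type}&\text{MRNC fibre}&\text{MRM}&\Phi&\mathfrak f&\kappa&v(\Delta_{\min})&\text{Stable}\\\hline
\endhead
0,0&1/2&0&3&\II&2_{g1}(1,1)&3&0&2&1&15&\I\\
&1/2\,\bullet&0&3&2\I_m\hy0&2(1,1,L_m(0))&m+2&\Z/m&3&1&m+15&\III\\
&1/3&0&2&\III&3(1,1,2,2)&7&(\Z/3)^2&4&0&10&\I\\
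&1/3\,\bullet&0&2&\III_m\text{ (p184)}&3_{\times2}(1,2,L_m(0))&m+7&Y_m&4&0&m+10&\IV\\
&1/3&1&3&\IV&6(2,4,3,3)&6&0&4&1&20&\I\\
&1/3\,\bullet&1&3&\III^*_m&6(2,4,F_m(0))&m+6&0&4&1&m+20&\IV\\
&1/6&0&1&\mathrm V&6(1,1,4)&2,\ A_5&\Z/3&4&0&5&\I\\
&1/6&1&2&\mathrm V^*&6(5,5,2)&12&\Z/3&4&0&15&\I\\\hline
0,1&1/5&0&1&\mathrm{VIII}\hy1&10(1,4,5)&1,\ A_4&0&4&0&4&\I\\
&2/5&0&2&\mathrm{IX}\hy1&5(1,2,2)&5,\ D_4&\Z/5&4&0&8&\I\\
&3/5&0&3&\mathrm{VIII}\hy2&10(7,8,5)&9&0&4&0&12&\I\\
&4/5&0&4&\mathrm{IX}\hy2&5(3,1,1)&3,\ D_6&\Z/5&4&0&6&\I\\
&1/5&1&2&\mathrm{IX}\hy3&5(2,4,4)&11&\Z/5&4&0&14&\I\\
&2/5&1&3&\mathrm{VIII}\hy3&10(3,2,5)&4,\ A_3&0&4&1&18&\I\\
&3/5&1&4&\mathrm{IX}\hy4&5(4,3,3)&9&\Z/5&4&0&12&\I\\
&4/5&1&5&\mathrm{VIII}\hy4&10(9,6,5)&13&0&4&0&16&\I\\\hline
1,1&1/2&0&5/2&\mathrm{VI}&4(1,3,2,2)&7&(\Z/2)^2&4&0&10&\I\\
&1/2\,\bullet&0&5/2&\III_m\text{ (p182)}&4(1,3,F_m(0))&m+7&X_m&4&0&m+10&\III\\
&1/4&0&5/4&\mathrm{VII}&8(1,3,4)&2,\ D_5&\Z/2&4&0&5&\I\\
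&1/4&1&9/4&\mathrm{VII}^*&8(5,7,4)&12&\Z/2&4&0&15&\I\\\hline
0,2&1/4&0&1&\III\hy\II_l&4(2,L_l(1))&l+1,\ A_3&\Z/(2l+1)&3&0&l+3&\II\\
&1/4&1&2&\III^*\hy\II^*_l&4(3,3,F_l(2))&l+10&\Z/8&4&0&l+13&\II\\
&1/2&0&2&\II_{(l+1)-0}&2(1,1,L_l(1))&l+4&\Z/(4l+4)&3&0&l+6&\II\\
&1/2\,\bullet&0&2&\II_{(l+1)-m}\text{ (p183)}&2_{\times2}(1,L_l(1),L_m(0))&l+m+4&\Z/(4l+m+4)&3&0&l+m+6&\IV\\
&1/2&1&3&\II^*_{(l+1)-0}&2_{g1}(F_{l+1}(0))&l+4&0&2&1&l+16&\II\\
&1/2\,\bullet&1&3&\II^*_{(l+1)-m}&2(F_{l+1}(0),L_m(0))&l+m+3&\Z/m&3&1&l+m+16&\IV\\
&3/4&0&3&\III^*\hy\II_{l+1}\ \dagger&4(2,L_l(3))&l+7&\Z/(2l+3)&3&0&l+9&\II\\
&3/4&1&4&\III\hy\II^*_{l+1}&4(1,1,F_{l+1}(2))&l+6,\ D_4&\Z/8&4&0&l+9&\II\\\hline
1,2&1/3&0&4/3&\IV\hy\II_l&3(1,L_l(1))&l+2,\ D_4&\Z/(3l+2)&3&0&l+4&\II\\
&1/3&1&7/3&\II^*\hy\II^*_l&6(5,3,F_l(4))&l+11&X_l&4&0&l+14&\II\\
&2/3&0&8/3&\IV^*\hy\II_{l+1}\ \dagger&3(2,L_l(2))&l+6&\Z/(3l+4)&3&0&l+8&\II\\
&2/3&1&11/3&\II\hy\II^*_{l+1}&6(1,3,F_{l+1}(2))&l+5,\ A_3&X_l&4&0&l+8&\II\\\hline
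2,2&1/2&0&2&\II_{(l+1)-m}\text{ (p182)}&2(L_l(1),F_m(0))&l+m+4&W_{l+1,m}&3&0&l+m+6&\III\\\hline
\end{longtable}
\endgroup

\subsection*{Table 2: elliptic points}
The direction of order $3$ is shown as an underlined tail. The number of components of the Kodaira fibre is $m_E$, and $\delta_E=12\alpha+l$.
\[
\begin{array}{|l|c|l|c|c|c|c|}\hline
E&\alpha&\text{Fibre}&m_E&\Phi_E&\mathfrak f_E&\delta_E\\\hline
\I_0&0&1_{g1}(\underline0)&1&0&0&0\\
\I_l\ (l\ge1)&0&1(\underline0,L_l(0))&l&\Z/l&1&l\\
\II&1/6&6(\underline1,2,3)&1&0&2&2\\
\III&1/4&4(\underline1,1,2)&2&\Z/2&2&3\\
\IV&1/3&3(\underline1,1,1)&3&\Z/3&2&4\\
\I^*_l\ (l\ge0)&1/2&2(\underline1,1,F_l(0))&l+5&X_l&2&l+6\\
\IV^*&2/3&3(\underline2,2,2)&7&\Z/3&2&8\\
\III^*&3/4&4(\underline3,3,2)&8&\Z/2&2&9\\
\II^*&5/6&6(\underline5,4,3)&9&0&2&10\\\hline
\end{array}
\]
In (B) and (C), the MRM differs from the MRNC model only when $t\ge0$ and some $E$ is II, III or IV. That part contracts to a point $A_2$, $A_3$ or $D_4$ respectively.

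\subsection*{Case (B): types $E_1\hy E_2\hy t$ $(\dagger)$}
Here $t$ is any integer with $t+\alpha_1+\alpha_2>0$. Take the fibres of $E_1$ and $E_2$, and replace the two marked tails by one chain of weight $1$ from $-\alpha_1$ to $t+\alpha_2$. The MRM has $m_{E_1}+m_{E_2}+t-1$ components, and
\[
\Phi=\Phi_{E_1}\times\Phi_{E_2},\qquad \mathfrak f=\mathfrak f_{E_1}+\mathfrak f_{E_2},\qquad\kappa=t,\qquad v(\Delta_{\min})=\delta_{E_1}+\delta_{E_2}+12t .
\]

\subsection*{Case (C): types $2E\hy t$}
Here $t$ is any integer with $t+\alpha>0$. Double all multiplicities in the fibre of $E$, and replace the marked tail by a fork of weight $2$ from $-\alpha$ to $t$. The MRM has $m_E+t+2$ components, and
\[
\Phi=\Phi_E,\qquad\mathfrak f=\mathfrak f_E+2,\qquad\kappa=t+1,\qquad v(\Delta_{\min})=\delta_E+12t+15 .
\]

\subsection*{Table 3: all cluster pictures}
Run through the directions of $\BT$ at $\xi$, or at $\xi_1$ and $\xi_2$ in case (B). By \eqref{eq:data}, their data $(r_0,\varepsilon,n)$ are:
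\begin{itemize}
\item $(0,c,n)$ in (A) with $d=0$;
\item $(-d,c,j)$ and $(d,\nu-id,i)$ in Table 1 and in (C);
\item $(-2s,0,3)$ and $(2s,(6-2n)s,n)$ at an elliptic point with parameter $s$ in (B). Here $n=0$ for $\II,\IV,\IV^*,\II^*$ and $n=1$ for the other symbols, with a further direction of order $n=2$ and $q=4s+l$ if $l>0$.
\end{itemize}
For each direction, hang the tree $H$ of \S\ref{s:clusters} from the following points.
\[
\begin{array}{|l|l|c|c|}\hline
\text{Direction}&\text{Point of suspension}&\text{Top depth mod }1&v_c\bmod2\\\hline
n=0&\text{the starting point}&-r_0&\varepsilon\\
n\ge1&\text{on its edge of $H$, at distance $r-r_0\ge0$ with }r\in\Z&0&\varepsilon+nr\\
n=2,\ q\text{ odd}&\text{the twin}&1/2&\varepsilon+1\\
n=2,\ q\text{ even}&\text{beyond the twin, at integer distance }e\ge1&0&\varepsilon+e\\\hline
\end{array}
\]
These are all the sextic pictures. For the quintic pictures, take a sextic picture with top depth $0$ and a cluster of size $5$, and delete the sixth root. Then add any integer $e$ to all depths and subtract $5e$ from $v_c$.

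\end{document}
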